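# A Short Proof of the Characterization of Strategyproof Social Decision Schemes on Super Condorcet Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A voting rule is strategyproof if no voter can profit from misreporting her preferences. Brandt, Lederer, and Tausch determined the strategyproof and non-imposing randomized rules on the profiles with a Condorcet winner: for an odd number of voters, they are the mixtures of a random dictatorship and the Condorcet rule. On every connected proper superset of this domain, only random dictatorships remain. We give a short, self-contained proof of both claims. It raises the Condorcet winner to the top of every ballot and computes how much probability each swap moves. Unlike the original proof, it needs neither Gibbard's random dictatorship theorem, nor *ex post* efficiency, nor the connectedness of the Condorcet domain. The same argument covers an even number of voters with tie-breaking.

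## 1 Introduction

Collective decisions can reflect the agents' preferences only if the agents have reason to report them truthfully. On the full domain of preferences, this leaves little room for design. With three or more alternatives, every strategyproof and non-imposing deterministic rule is a dictatorship [6, 9], and every such randomized rule, or social decision scheme (SDS), is a random dictatorship [7].

Majority rule offers a way out when all profiles have a Condorcet winner. Brandt, Lederer, and Tausch [2] showed that it is essentially the only one. For an odd number of voters, the strategyproof and non-imposing SDSs on the Condorcet domain are the mixtures of a random dictatorship and the Condorcet rule, and the Condorcet component disappears on larger connected domains. Their proof first shows that the domain is connected and that the SDS is *ex post* efficient. It then applies Gibbard's theorem to a minority of the voters and extends the resulting formula through a chain of subdomains. A further proof in five steps handles an even number of voters with tie-breaking.

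In this paper, we compute the SDS directly. Start from any profile and let the voters raise the Condorcet winner, one position at a time, until everybody ranks it first. It then has probability 1. We show that along the way,

- passing an alternative that is not the voter's favorite moves no probability, and
- passing the favorite of voter $i$ moves a fixed amount $\gamma_i$.

Adding up these amounts gives the characterization. Both facts follow by letting the *other* voters rearrange their ballots, without affecting the amount moved, until unanimity reveals its value.

In summary, four short lemmas yield Theorems 1 and 2 of [2] in full and at the same time. No external result is used.

## 2 Related Work

The closest work is [2], which extends the deterministic characterization of Campbell and Kelly [3]. We know of no other proof of its results. Several of our steps are adapted from it: the passage from non-imposition to unanimity, the test profiles that compare weights and show that the Condorcet weight is non-negative, and the treatment of supersets. What is new is the direct computation in Lemmas 3 and 4, which replaces the core of the original argument. The third theorem of [2] concerns a different axiom, group-strategyproofness, and is not our subject (but see Remark 2).

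Analyzing an SDS through adjacent swaps goes back to Gibbard [7], and our Lemma 2 is the one-step form of his *pairwise isolation* property. Other proofs of his random dictatorship theorem are due to Duggan [5], Tanaka [11], and Sen [10]. Lemma 3 is a statement of the "tops-only" kind, which Chatterji and Zeng [4] study in general. Brandt, Lederer, and Romen [1] also identify dictatorial weights by swapping a voter's two best alternatives. These works, like the classic results on single-peaked preferences [8], consider Cartesian domains. On the Condorcet domain, one must also choose the swaps so that a Condorcet winner continues to exist.

## 3 Preliminaries

Let $N$ be a set of $n\ge 3$ voters and $A$ a finite set of at least three alternatives. A *profile* $R$ specifies a strict linear order $\succ_i$ on $A$ for each voter $i$, and a *domain* $\mathcal D$ is a set of profiles. We list rankings from best to worst, with dots for an arbitrary order of the remaining alternatives.

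An *SDS* $f$ on $\mathcal D$ maps each $R\in\mathcal D$ to a probability distribution $f(R)$ on $A$. We write $f(R,x)$ and $f(R,X)$ for the probabilities of an alternative $x$ and a set $X$. The SDS is *non-imposing* if every alternative has probability 1 in some profile. A *mixture* of SDSs is a convex combination with weights that do not depend on the profile.

### 3.1 Strategyproofness and Swaps

Let $U(\succ_i,x)$ consist of $x$ and all alternatives that voter $i$ prefers to $x$. An SDS $f$ is *strategyproof* if
$$f(R,U(\succ_i,x))\ge f(R',U(\succ_i,x))\quad\text{for all }x\in A$$
whenever $R,R'\in\mathcal D$ differ only in the ranking of voter $i$. The *dictatorship* $d_i$ gives probability 1 to the favorite of voter $i$, and a *random dictatorship* is a mixture of dictatorships. Dictatorships are strategyproof, and mixing preserves strategyproofness.

A *swap* exchanges two adjacent alternatives in one voter's ranking. If voter $i$ ranks $x$ directly above $y$ in $R$, then $R^{i:yx}$ is the profile after she swaps them. To *raise* an alternative means to move it upward by successive swaps. When several voters act, they do so one after another.

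If $f$ is strategyproof and $R,R^{i:yx}\in\mathcal D$, then the swap affects only the probabilities of $x$ and $y$, and
$$f(R,x)-f(R^{i:yx},x)=f(R^{i:yx},y)-f(R,y)\ \ge 0. \tag{$*$}$$
We call this number the *transfer* of the swap.

These are Gibbard's localizedness and non-perversity. To verify them, note that an initial segment common to both rankings of voter $i$ has the same probability in both profiles, by strategyproofness in both directions. Each alternative other than $x$ and $y$ is the difference of two such segments, so its probability is unchanged. Strategyproofness for $U(\succ_i,x)$ then gives the inequality.

### 3.2 Super Condorcet Domains

Fix a linear order $\vartriangleright$ on $A$. An alternative $x$ *beats* $y$ if more than $n/2$ voters prefer $x$ to $y$, or if exactly $n/2$ do and $x\vartriangleright y$. Of any two alternatives, exactly one beats the other. The *winner* of a profile, if there is one, is the alternative that beats all others. Let $\mathcal D^*$ be the set of profiles with a winner, and let $\mathit{COND}$ be the SDS on $\mathcal D^*$ that gives the winner probability 1.

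For odd $n$, the order $\vartriangleright$ is irrelevant, and these are the Condorcet domain and the Condorcet rule. For even $n$, they are the tie-breaking Condorcet domain and rule of [2]. Two immediate facts will keep us inside $\mathcal D^*$.

- **(A)** The winner remains the winner after any swap that does not lower it.
- **(B)** If two alternatives $a$ and $b$ both beat every alternative outside $\{a,b\}$, then one of them is the winner.

Finally, an *ad-path* in $\mathcal D$ is a sequence of profiles in $\mathcal D$ in which consecutive profiles differ by a swap. As in [2], $\mathcal D$ is *connected* if any two profiles $R,R'\in\mathcal D$ are joined by an ad-path and, for every $x$ with $U(\succ_i,x)=U(\succ'_i,x)$ for all $i$, also by an ad-path in which no swap involves $x$. We use this notion only as a hypothesis on supersets of $\mathcal D^*$.

## 4 Characterizations

We first compute the transfers that occur when the winner is raised (Section 4.1) and then derive the theorem from them (Section 4.2).

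### 4.1 Raising the Winner

In this subsection, $f$ is a strategyproof and non-imposing SDS on $\mathcal D^*$. We start with unanimity.

**Lemma 1.** *If all voters rank $x$ first in $R$, then $f(R,x)=1$.*

**Proof.** Take a profile in which $x$ has probability 1, and let $c$ be its winner. If $c\ne x$, each voter raises the one of $c$ and $x$ that she prefers to first place, and then the other to second place. By (A), $c$ remains the winner.

Next, all voters raise $x$ to first place. We stay in $\mathcal D^*$, by (A) if $c=x$ and by (B) otherwise. No swap has lowered $x$, so it still has probability 1. From here, $R$ is reached by swaps that do not involve $x$. ∎

The second lemma allows the other voters to rearrange their ballots without affecting a transfer.

**Lemma 2.** *Let voter $i$ rank $x$ directly above $y$ in $R$, and let $Q$ arise from $R$ when another voter swaps a pair other than $\{x,y\}$. If $R,R^{i:yx},Q,Q^{i:yx}\in\mathcal D^*$, then voter $i$'s swap of $x$ and $y$ has the same transfer in $R$ and in $Q$.*

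**Proof.** Some $w\in\{x,y\}$ is not involved in the other voter's swap. Hence $f(R,w)=f(Q,w)$ and $f(R^{i:yx},w)=f(Q^{i:yx},w)$. By $(*)$, these probabilities determine the two transfers. ∎

We now show that the winner gains nothing by passing an alternative that is not the voter's favorite.

**Lemma 3.** *Let $c$ be the winner of $R$, and let voter $i$ rank $x$ directly above $c$. If $x$ is not her favorite, then $f(R^{i:cx})=f(R)$.*

**Proof.** Let $z\notin\{x,c\}$ be the favorite of voter $i$, and let $M$ be the set of voters who prefer $c$ to $x$ in $R$. Since $|M|\ge n/2$ and $i\notin M$, the set $M\cup\{i\}$ is a strict majority. We apply the following two rounds to $R$ and $R^{i:cx}$ in parallel.

1. The voters in $M$ raise $c$ to first place and then $z$ to second place.
2. All voters other than $i$ raise $z$ to first place.

Both profiles stay in $\mathcal D^*$. In Round 1, this follows from (A). In Round 2, it follows from (B): $c$ beats every alternative outside $\{c,z\}$ because only $z$ passes it, and $z$ beats every such alternative with the votes of $M\cup\{i\}$.

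No swap exchanges $x$ and $c$, so Lemma 2 shows that the transfer of voter $i$'s swap never changes. At the end, everybody ranks $z$ first in both profiles, so this transfer is 0 by Lemma 1. ∎

It remains to consider the swap that takes the winner to first place.

**Lemma 4.** *For each voter $i$, there is $\gamma_i\ge 0$ with the following property. Whenever $c$ is the winner of $R$ and voter $i$ ranks $x$ first and $c$ second, her swap of $x$ and $c$ has transfer $\gamma_i$.*

**Proof.** For $c\in A$, let $\gamma_i^c=1-f(Q,c)\ge0$, where $Q$ is a profile in which voter $i$ ranks $c$ last and everybody else ranks $c$ first. All such profiles have winner $c$ and are linked by swaps that do not involve $c$, so the choice of $Q$ does not matter.

**Step 1: The transfer is $\gamma_i^c$.** Let $M$ again be the set of voters who prefer $c$ to $x$ in $R$, and pick any $z\notin\{x,c\}$. We apply two rounds to $R$ and $R^{i:cx}$ in parallel.

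1. The voters in $M$ raise $c$ to first place.
2. Each voter outside $M\cup\{i\}$ raises $z$ to first place and then $c$ to first place.

In both profiles, $c$ remains the winner. In Round 1, this follows from (A). In Round 2, $c$ beats $x$ with the votes of $M$, as it did in $R$, and it beats every other alternative with the votes of the strict majority $M\cup\{i\}$.

A voter exchanges $x$ and $c$ only when she raises $c$ while ranking $z$ first. By Lemma 3, such a swap changes neither of the two lotteries. Every other swap preserves the transfer by Lemma 2.

We may therefore assume that all voters but $i$ rank $c$ first in $R$. By Lemma 1, the transfer is then $1-f(R,c)$. Now let voter $i$ lower $c$ to last place. Since $c$ remains the winner and $x$ remains her favorite, Lemma 3 shows that the lottery does not change. Hence $1-f(R,c)=\gamma_i^c$.

**Step 2: $\gamma_i^c$ does not depend on $c$.** Take distinct alternatives $a,b,x$ and the following profiles, where $R^2$ arises from $R^1$ by letting every voter swap $a$ and $b$.
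$$\begin{array}{lll}
R^1\colon & i\colon x,a,b,\dots & \quad N\setminus\{i\}\colon a,b,\dots\\
R^2\colon & i\colon x,b,a,\dots & \quad N\setminus\{i\}\colon b,a,\dots
\end{array}$$
Step 1 and Lemma 1 give $f(R^1,x)=\gamma_i^a$ and $f(R^2,x)=\gamma_i^b$. The swaps from $R^1$ to $R^2$ stay in $\mathcal D^*$ by (B) and do not involve $x$. Thus $\gamma_i^a=\gamma_i^b$. ∎

### 4.2 Results for the Condorcet Domain and Its Supersets

The following statement is Theorem 1 of [2] for odd $n$ and Theorem 2 of [2] for even $n$.

**Theorem 1.** *For every $n\ge3$, the following claims hold.*

1. *The strategyproof and non-imposing SDSs on $\mathcal D^*$ are exactly the mixtures of a random dictatorship and $\mathit{COND}$.*
2. *If $\mathcal D$ is connected and $\mathcal D^*\subsetneq\mathcal D$, the strategyproof and non-imposing SDSs on $\mathcal D$ are exactly the random dictatorships.*

**Proof of Claim (1).** A voter can change the winner from $c$ to $c'$ only by withdrawing her support for $c$ against $c'$, in which case she prefers $c$. So $\mathit{COND}$ is strategyproof, and hence so is every mixture in the claim. These mixtures are non-imposing because they select an alternative that everybody ranks first.

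Conversely, let $f$ be strategyproof and non-imposing, and let $R\in\mathcal D^*$ have winner $c$. Let all voters raise $c$ to first place. By (A), $c$ remains the winner, and by Lemma 1, it ends with probability 1. By Lemmas 3 and 4, the only changes on the way are that each voter $i$ whose favorite is not $c$ moves probability $\gamma_i$ from her favorite to $c$. Hence $f(R,x)=\sum_i\gamma_i d_i(R,x)$ for all $x\neq c$. The remaining probability belongs to $c$, so
$$f=\gamma_C\,\mathit{COND}+\sum_{i\in N}\gamma_i d_i,\qquad\text{where }\gamma_C=1-\sum_{i\in N}\gamma_i. \tag{$**$}$$

To see that $\gamma_C\ge0$, take distinct $a,b,x$ with $a\vartriangleright b$ and the profile
$$\lceil n/2\rceil-1\text{ voters}\colon a,b,\dots\qquad \lfloor n/2\rfloor\text{ voters}\colon b,a,\dots\qquad 1\text{ voter}\colon x,a,b,\dots$$
Its winner is $a$. When the last voter swaps $a$ and $b$, the winner becomes $b$ and no favorite changes. By $(**)$, this swap has transfer $\gamma_C$, which is non-negative by $(*)$.

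**Proof of Claim (2).** Random dictatorships are strategyproof and non-imposing on $\mathcal D$. For the converse, we first find, for each $R\in\mathcal D$ and $x\in A$, a profile $R^x\in\mathcal D^*$ in which every voter has the same set $U(\succ_i,x)$ as in $R$.

If $R\in\mathcal D^*$, let $R^x=R$. Otherwise, let $y$ be the $\vartriangleright$-best alternative that beats $x$ in $R$. Obtain $R^x$ by letting every voter raise $y$ as far as possible without passing $x$. Then $y$ is the winner of $R^x$:

- If more than $n/2$ voters prefer $y$ to $x$, as is always the case for odd $n$, then a strict majority ranks $y$ first in $R^x$.
- Otherwise, $n/2$ voters rank $y$ first in $R^x$ and $y\vartriangleright x$. So $y$ beats every $w$ with $y\vartriangleright w$. If $w\vartriangleright y$, then $w\vartriangleright x$, and yet $w$ does not beat $x$ in $R$ by the choice of $y$. Thus more than $n/2$ voters prefer $x$ to $w$, and they all prefer $y$ to $w$ in $R^x$.

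Now let $f$ be strategyproof and non-imposing on $\mathcal D$. By connectedness, $R$ and $R^x$ are joined by swaps that do not involve $x$, so $f(R,x)=f(R^x,x)$. In particular, $f$ is non-imposing on $\mathcal D^*$, and $(**)$ holds there.

For $R\in\mathcal D\setminus\mathcal D^*$, the alternative $x$ is not the winner of $R^x$, and the same voters rank it first in $R$ and $R^x$. Hence
$$f(R,x)=f(R^x,x)=\sum_{i\in N}\gamma_i d_i(R,x)\quad\text{for all }x\in A.$$
Since such a profile $R$ exists, summing over $x$ gives $\sum_i\gamma_i=1$, that is, $\gamma_C=0$. Therefore $f=\sum_i\gamma_i d_i$ on all of $\mathcal D$. ∎

**Remark 1.** The full domain is connected and contains profiles without a winner. For example, take $a\vartriangleright b\vartriangleright c$, let $\lfloor n/2\rfloor$ voters report $b,c,a,\dots$, let $\lfloor n/2\rfloor$ report $c,a,b,\dots$, and let any remaining voter report $a,b,c,\dots$ Claim (2) thus contains Gibbard's random dictatorship theorem for $n\ge3$, which here is a consequence of the proof and not an ingredient.

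**Remark 2.** The argument also proves Lemma 3 of [2], on which the analysis of group-strategyproofness in that paper rests. Consider, for any $n\geq 3$, the profiles in which a fixed alternative $c$ defeats every other one by a strict majority. Let $f$ be strategyproof on these profiles and *ex post* efficient, i.e., it gives probability 0 to Pareto-dominated alternatives. Efficiency replaces Lemma 1. In Round 2 of Lemma 3, let only the voters outside $M$ raise $z$. Then $c$ remains the first choice of the strict majority $M$, and $z$ ends up Pareto-dominating $x$, so the transfer is again 0. Step 1 of Lemma 4 is unchanged. Raising $c$ then yields $(**)$ on these profiles, with weights $\gamma_i^c\ge0$ and a possibly negative weight on the Condorcet rule.

## 5 Conclusion

We have reproved the characterization of strategyproof and non-imposing SDSs on the Condorcet domain, on its tie-breaking extensions, and on their connected supersets. The proof never passes to a smaller electorate and treats both parities of $n$ together. It also explains where the weights come from: $\gamma_i$ is the probability that voter $i$ moves by putting the winner first, and $\gamma_C$ is the probability that is left over. This remainder must go to the winner, so it has to vanish once a connected domain contains a profile without one.
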